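\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defins}[theorem]{Definitions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title[Outlier thresholds in very sparse matrices]{Outlier thresholds in very sparse inhomogeneous random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symmetric $n\times n$ matrix with entries $a_{xy}\xi_{xy}$, where the $a_{xy}$ are deterministic and the $\xi_{xy}$ are i.i.d., centered and bounded. If the variances sum to one in each row and $\max a_{xy}\sqrt{\ln n}\to0$, then $X$ has no outliers: its norm tends to $2$. Altschuler, Oliveira Santos, Tikhomirov and Youssef asked which conditions on the profile $(a_{xy})$ decide the presence of outliers, and showed that for sparser profiles the size of the entries does not.

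We give a necessary and sufficient condition for outliers to have superpolynomially small probability, valid however slowly $\max a_{xy}$ tends to $0$. It follows from upper and lower tail bounds on $\|X\|$ with matching leading constants, which hold for arbitrary profiles with small entries and for all graphs. In particular, for any degree $d=d(n)\ge3$, a random signing of a $d$-regular graph has norm at most $(2+o(1))\sqrt{d-1}$ with probability $1-n^{-\omega(1)}$ if and only if its subgraphs with $O(\ln n)$ edges have non-backtracking spectral radius at most $(1+o(1))\sqrt{d-1}$. One step of the proof adapts the random splitting of entries used by Bordenave, Coste and Nadakuditi in matrix completion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and overview}
A \emph{profile} is a nonzero symmetric $n\times n$ matrix $A=(a_{xy})$ with nonnegative entries and zero diagonal. Let $G$ be the graph on $[n]$ whose edges are the pairs $xy$ with $a_{xy}>0$. We fix a real random variable $\xi$ with
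\[
\EE\xi=0,\qquad \EE\xi^2=1,\qquad b:=\|\xi\|_\infty<\infty,
\]
and attach an independent copy $\xi_{xy}=\xi_{yx}$ to each edge. Our random matrix and its variance matrix are
\[
X_{xy}=a_{xy}\xi_{xy},\qquad Q_{xy}=a_{xy}^2 .
\]
We have $b\ge1$, with equality exactly when $\xi$ is a uniform sign. If $b=1$ and $A$ is an adjacency matrix, $X$ is a \emph{random signing} of $G$. Its eigenvalues are the new eigenvalues of a random $2$-lift.

Suppose for now that the rows of $Q$ sum to one. As soon as $\max a_{xy}\to0$, the empirical spectral distribution tends to the semicircle law on $[-2,2]$, see \cite[Theorem 1.1]{ASTY}. Eigenvalues that stay away from this interval are called \emph{outliers}. There are none if $\max a_{xy}\sqrt{\ln n}\to0$, which for a $d$-regular graph means $d\gg\ln n$ \cite{BvH,LvHY,ASTY}. On the other hand, disjoint cliques of size $O(\ln n)$ do create outliers \cite{ASTY}. Question~1 of \cite{ASTY} asks how outliers depend on the profile and on the law of $\xi$. The results just quoted leave it open from logarithmic sparsity downwards:
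\begin{enumerate}[(i)]
\item Which profiles have outliers, and where are they?
\item Which features of the law of $\xi$ matter?
\end{enumerate}
We answer both questions for bounded entries, at the level of polynomially small probabilities. That is, for a sequence of profiles we compute
\begin{equation}\label{eq:star}
\lambda_\star=\inf\big\{t:\ \PP(\|X\|>t)=O(n^{-C})\text{ for every }C\big\}.
\end{equation}
The equality $\lambda_\star=2$ says that outliers are almost surely absent, and remain so in a direct sum of polynomially many independent copies of $X$.

\subsection{Informal statement of the main result}
Choose a set $F$ of $O(\ln n)$ edges and give them their largest possible weights $ba_{xy}$. Unfold the rest of the graph into trees hanging from $F$, as in the universal cover. When the entries are small, $\lambda_\star$ is the largest norm of an operator obtained in this way, unless small biases spread over many entries already make $\lambda_\star$ infinite. In particular, the law of $\xi$ matters only through $b$.

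When $A$ is an adjacency matrix, the exception about biases is not needed and the result holds uniformly in the degree. For a random signing of a $d$-regular graph, the norm of the unfolded operator is $z+(d-1)/z$, where $z$ is the larger of two thresholds. One is $\sqrt{d-1}$ and comes from the variances. The other is the spectral radius of the non-backtracking matrix of $F$.

\subsection{Sneak peek: two graphs with the same degree}
Let $n=2^d$ and give weight $d^{-1/2}$ to each edge of a $d$-regular graph. If the graph is essentially a union of cliques, then $\lambda_\star=\infty$ for every law. If it is the hypercube, we will find in Section \ref{sec:example} that
\begin{equation}\label{eq:cube}
\lambda_\star=2\quad\text{if }b\le\sqrt2,\qquad\qquad \lambda_\star=\frac{b^2}{\sqrt{b^2-1}}\quad\text{if }b>\sqrt2 .
\end{equation}
So a random signing of the hypercube has norm $(2+o(1))\sqrt d$. Bounds that use only the row variances and the largest entry cannot tell these two graphs apart.

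\subsection{Roadmap of the paper and auxiliary results}
One step of our proof adapts a device of Bordenave, Coste and Nadakuditi \cite{BCN}. A very sparse symmetric matrix has large eigenvalues because a walk can return many times through the same few rows. They remove this echo by dividing the entries into two groups with an independent Bernoulli mask. The bulk spectrum of the resulting non-Hermitian matrix is controlled by a variance threshold and an amplitude threshold.

We cannot replace $X$ by such a matrix, since we want the norm of $X$ itself. We apply the mask instead to the set of entries that a walk has already crossed. The first group is frozen, and serves only to locate the $O(\ln n)$ rows that can produce an echo. Away from these rows, $X$ acts as a one-way operator plus its adjoint, and only $Q$ matters. On these rows, a net argument suffices. Lemma \ref{lem:split} shows that the splitting costs a factor close to one, which is why the leading constant survives.

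Sections \ref{sec:results} and \ref{sec:graphs} state the results and Section \ref{sec:related} reviews earlier work. The splitting lemma is in Section \ref{sec:split}. The main theorem is proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the other statements in Sections \ref{sec:proofgraphs} and \ref{sec:proofcor}. Section \ref{sec:improve} lists what remains open.

\subsection{Notation and convention}
We write $|\cdot|$ for the Euclidean norm and for cardinality, $\|\cdot\|$ for the operator norm, $\rho(\cdot)$ for the spectral radius and $\odot$ for the entrywise product. For a set $F$ of edges of $G$, $V(F)$ is its set of endpoints and $\deg_F$ its degree function. The matrix $A_F$ is $A$ with the entries outside $F$ set to zero. Edge weights are symmetric, and sets of edges are unoriented.

\section{Detailed results: matrices with small entries}\label{sec:results}

\subsection{Main result}
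The rows of $Q$ may now have different sums.

\begin{defins}[size parameters of $A$]
The \textbf{row norm} $\sigma$ and the \textbf{amplitude} $\delta$ are
\[
\sigma^2=\max_x\sum_yQ_{xy},\qquad \delta=\max_{x,y}a_{xy}/\sigma .
\]
\end{defins}

\begin{defins}[outlier parameters of $A$ and $b$]\label{def:out}
Let $F$ be a set of edges and $k\ge0$.
\begin{enumerate}
\item \textbf{Unfolded graph} $G^F$. Its vertices are the non-backtracking paths $(x_0,\dots,x_j)$ of $G$, $j\ge0$, whose first edge, if any, is not in $F$. The paths of length $0$ form the \emph{core}, which we identify with $[n]$. Core vertices $x,y$ are joined when $xy\in F$, with weight $ba_{xy}$. A path of length $j\ge1$ is joined to $(x_0,\dots,x_{j-1})$ with weight $a_{x_{j-1}x_j}$. We call $A^F$ the weighted adjacency operator on $\ell^2(G^F)$.
\item \textbf{Planted edge}:
\[
\Lambda(k)=\max_{|F|\le k}\|A^F\| .
\]
\item \textbf{Bias parameter}:
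\[
\Omega(k)=b\max\Big\{\|A\odot m\|:\ 0\le m_e\le1\text{ for each edge }e,\ \sum_em_e^2\le k\Big\}.
\]
\end{enumerate}
\end{defins}

Both parameters are nondecreasing in $k$. The components of $G^\varnothing$ are the universal covering trees of the components of $G$. They contain a star for each row of $A$, so $\Lambda(0)\ge\sigma$.

\begin{theorem}\label{thm:main}
For every $\veps\in(0,1)$ there are $\delta_0>0$ and $K\ge1$, depending only on $\veps$ and on the law of $\xi$, such that the following holds for every $n$ and every profile with $\delta\le\delta_0$.

\emph{1) Upper bound.} For all $p\ge1$ and $k\ge Kp$,
\begin{equation}\label{eq:upper}
\PP\big(\|X\|\ge(1+\veps)\Lambda(k)+\veps\,\Omega(k)\big)\le ne^{-p}.
\end{equation}

\emph{2) Lower bound.} For all $k\ge0$,
\begin{equation}\label{eq:lower}
\PP\big(\|X\|\ge(1-\veps)\max\{\Lambda(k),\Omega(k)\}\big)\ge e^{-K(k+1)}.
\end{equation}
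\end{theorem}

No relation between $\delta$ and $n$ is assumed. For a sequence of profiles, we set
\[
\Lambda_\infty=\sup_{K}\limsup_{n\to\infty}\Lambda(K\ln n),
\]
and use the subscript $\infty$ in the same way for other functions of $k$.

\begin{corol}\label{cor:edge}
If $\sigma\to1$ and $\delta\to0$, then $\lambda_\star=\Lambda_\infty$ when $\Omega_\infty<\infty$, and $\lambda_\star=\infty$ otherwise.
\end{corol}

\subsection{The doubly stochastic case}
Assume that $\delta\to0$ and that the row sums of $Q$ are at most $1$ and tend to $1$ uniformly. This covers the profiles of \cite{ASTY}, since erasing their diagonal changes the norm by $o(1)$. The infinite operator $A^F$ can then be replaced by a finite non-Hermitian matrix. Put
\[
D_F=\diag\Big(\sum_{y:\,xy\in F}Q_{xy}\Big)_x,\qquad \tilde B_F=\begin{pmatrix}bA_F&-D_F\\ I&0\end{pmatrix}.
\]
Let $\vartheta(k)$ be the maximum of $1$ and of the real eigenvalues of all the $\tilde B_F$ with $|F|\le k$.

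\begin{corol}\label{cor:stoch}
Under these assumptions, $\lambda_\star=\vartheta_\infty+1/\vartheta_\infty$ if $\Omega_\infty<\infty$. Moreover, the following are equivalent.
\begin{enumerate}[(a)]
\item For every $t>2$, $\PP(\|X\|>t)$ decays faster than any power of $n$.
\item For every $C\ge0$, the direct sum of $\lceil n^C\rceil$ independent copies of $X$ has almost surely no outliers.
\item $\vartheta_\infty=1$ and $\Omega_\infty<\infty$.
\end{enumerate}
\end{corol}

\begin{remark}
The Frobenius norm gives $\Omega(k)\le b\delta\sqrt{2k}$ and $\vartheta(k)\le\max\{1,b\delta\sqrt{2k}\}$. So (c) holds when $\delta\sqrt{\ln n}\to0$, which is the known sufficient condition. A $d$-regular clique with weights $d^{-1/2}$ contains, for each fixed $t$ and large $d$, a set $F$ of $O(t^2d)$ edges with $\|A_F\|\ge t$. Hence $\lambda_\star=\infty$ for unions of cliques with $d\to\infty$ and $d=O(\ln n)$.
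\end{remark}

\section{Detailed results: graphs and the non-backtracking matrix}\label{sec:graphs}

\subsection{Results}
For adjacency matrices, the amplitude condition and the bias parameter both disappear.

\begin{theorem}\label{thm:graph}
For every $\veps\in(0,1)$ there is $K\ge1$, depending only on $\veps$ and on the law of $\xi$, such that the following holds when $A$ is the adjacency matrix of any graph with at least one edge:
\begin{align*}
\PP\big(\|X\|\ge(1+\veps)\Lambda(k)\big)&\le ne^{-p}&&\text{for all }p\ge1,\ k\ge Kp,\\
\PP\big(\|X\|\ge(1-\veps)\Lambda(k)\big)&\ge e^{-K(k+1)}&&\text{for all }k\ge0.
\end{align*}
\end{theorem}

The non-backtracking matrix $B_F$ is indexed by the oriented edges of $F$. Its entry at $((x,y),(x',y'))$ is $1$ if $x'=y$ and $y'\ne x$, and $0$ otherwise.

\begin{corol}\label{cor:nb}
Let $X$ be a random signing of a $d$-regular graph on $n$ vertices, where $d=d(n)\ge3$ is arbitrary. Then
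\begin{equation}\label{eq:cogrowth}
\Lambda(k)=z+\frac{d-1}{z},\qquad z=\max\Big\{\sqrt{d-1},\ \max_{|F|\le k}\rho(B_F)\Big\},
\end{equation}
and the following are equivalent.
\begin{enumerate}[(a)]
\item For every $\veps>0$, $\PP(\|X\|>(2+\veps)\sqrt{d-1})$ decays faster than any power of $n$.
\item For every $K$, $\max_{|F|\le K\ln n}\rho(B_F)\le(1+o(1))\sqrt{d-1}$.
\end{enumerate}
\end{corol}

A graph is \emph{$r$-tangle-free} if each ball of radius $r$ contains at most one cycle. Mohanty, O'Donnell and Paredes \cite{MOP} proved that random signings are near-Ramanujan when $r\gg(\ln\ln n)^2$. The criterion gives the right order.

\begin{corol}\label{cor:tangle}
For fixed $d\ge3$, statement (a) of Corollary \ref{cor:nb} holds if the graph is $r$-tangle-free with $r\ge2\log_{d-1}\ln n$.
\end{corol}

The order $\ln\ln n$ cannot be lowered. Take a $d$-regular graph with $N$ vertices and girth of order $\ln N$ \cite{ES}, and let $G$ consist of $2^{dN}$ copies of it. With high probability some copy receives only plus signs, and then $\|X\|=d$.

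\subsection{A representative example}\label{sec:example}
We prove \eqref{eq:cube}. Let $F$ be a set of at most $k=Kd$ edges of the hypercube. Call \emph{hubs} the vertices with $\deg_F>k^{2/3}$. There are at most $2k^{1/3}$ of them. Two vertices have at most two common neighbors, so only $O(k^{2/3})$ edges of $F$ join a hub to another hub or to a vertex adjacent to two hubs. The adjacency matrix of these edges has norm $O(k^{1/3})$.

For the edges between non-hubs, the trace of the fourth power of the adjacency matrix is at most three times the sum of the squared degrees, hence $O(k^{5/3})$. The remaining edges form a disjoint union $F_0$ of stars. With weights $d^{-1/2}$, we get $\|A_F-A_{F_0}\|=O(d^{-1/12})$.

By \eqref{eq:theta} below, $\vartheta(k)$ is the least $z\ge1$ with $bA_F\preceq z+D_F/z$ for all such $F$. For a star with $\alpha d$ leaves, this reads
\[
(z+\alpha/z)\big(z+1/(dz)\big)\ge b^2\alpha .
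\]
It holds for all $\alpha\le1$ at $z_0=\max\{1,\sqrt{b^2-1}\}$. For fixed $z>z_0$, the matrix $z+D_F/z$ exceeds $z_0+D_{F_0}/z_0$ by at least $(z-z_0)(1-1/z)$, which absorbs the error $O(d^{-1/12})$. The full star shows that no smaller value than $z_0$ works. Thus $\vartheta_\infty=z_0$. Finally $\Omega_\infty\le11\Lambda_\infty<\infty$ by Lemma \ref{lem:omega} and \eqref{eq:sandwich}, and Corollary \ref{cor:stoch} gives \eqref{eq:cube}.

\section{Related work}\label{sec:related}

\subsection{Norms of inhomogeneous matrices}
Bandeira and van Handel \cite{BvH} and Lata\l a, van Handel and Youssef \cite{LvHY} proved bounds of the form $(2+\veps)\sigma+C_\veps b\max a_{xy}\sqrt{\ln n}$. Benaych-Georges, Bordenave and Knowles \cite{BBK} reached the same range through the non-backtracking matrix. The closest paper to ours is \cite{ASTY}, which treats sub-Gaussian entries and shows that this range is optimal in terms of sparsity alone.

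Bounded entries have been known since Seginer \cite{Seg} to behave differently from Gaussian ones below that range. For signs, Lata\l a and \'Swi\k{a}tkowski \cite{LS} introduced a weak moment parameter which is equivalent to $\Omega$ up to constants. Lata\l a \cite{Lat} used it to estimate $\EE\|X\|$ within a factor $\ln\ln\ln n$, and within a constant factor for $0/1$ profiles. Estimates up to constants cannot decide the presence of outliers.

\subsection{Random signings and lifts}
Bilu and Linial \cite{BL} saw that subgraphs of logarithmic size matter. They obtained the bound $O(\sqrt{d\ln^3d})$ for a random signing when all such subgraphs are sparse. The sharp constant under a tangle-free hypothesis is due to \cite{MOP}. The threshold $\sqrt{d-1}$ on $\rho(B_F)$ is the one that defines Friedman's supercritical tangles in random regular graphs \cite{Fri}, and \eqref{eq:cogrowth} is a form of Grigorchuk's cogrowth formula \cite{Gri}. The existence of a single good signing is a different problem, for which we refer to \cite{MSS,Xu,Bei}.

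\subsection{Outliers of sparse mean-field matrices}
For Erd\H{o}s--R\'enyi graphs and sparse Wigner matrices of logarithmic degree, outliers come from single heavy rows \cite{ADK,TY}. A row of squared norm $\alpha>2$ gives the value $\alpha/\sqrt{\alpha-1}$, which reappears in \eqref{eq:cube}. For general profiles, stars must be replaced by arbitrary subgraphs.

\subsection{Splitting and other borrowed ideas}
The Bernoulli mask comes from \cite{BCN}, which has a similar picture of two thresholds. We use no theorem of that paper. Comparing a random matrix with an operator on trees is the theme of \cite{BBvH}. Lemma \ref{lem:split} is a relative of the IMS localization formula \cite{Sim}. Locating a set from a small sample is the principle of the container method \cite{KW}. The separation of large and small coefficients in Lemma \ref{lem:small} follows Montgomery-Smith \cite{MS}.

\section{A random splitting lemma}\label{sec:split}

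\subsection{States}
We let $X$ act on random vectors $\psi\in L^2(\PP;\dR^n)$, and write
\[
\|\psi\|_2^2=\EE|\psi|^2,\qquad q(\psi)=\EE\langle\psi,X\psi\rangle .
\]
For a set $E$ of edges, let $\cH_E$ be the space of square-integrable functions of $(\xi_e)_{e\in E}$ that have mean zero in each of these variables separately. The space $L^2(\PP)$ is the orthogonal sum of the $\cH_E$ (Hoeffding decomposition). A \emph{state} is a pair $(x,E)$ with $x\in[n]$. We write $\psi_{x,E}$ for the component of $\psi(x)$ in $\cH_E$. One may think of $x$ as the position of a walk and of $E$ as the entries it still remembers.

Let $f\in\cH_E$. If $e\notin E$, then $\xi_ef$ lies in $\cH_{E\cup e}$ and has the same norm as $f$. If $e\in E$, then $\xi_ef\in\cH_{E\setminus e}\oplus\cH_E$. Therefore $q(\psi)$ is the sum of the terms $2a_{xy}\EE[\xi_{xy}\psi_{x,E}\psi_{y,E'}]$ over unordered pairs of states of two kinds.
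\begin{itemize}
\item A \emph{rising pair} has a lower state $(x,E)$ with $xy\notin E$ and an upper state $(y,E')$ with $E'=E\cup xy$. Its term has modulus at most $2a_{xy}\|\psi_{x,E}\|_2\|\psi_{y,E'}\|_2$.
\item A \emph{flat pair} consists of $(x,E)$ and $(y,E)$ with $xy\in E$. Its term has modulus at most $2ba_{xy}\|\psi_{x,E}\|_2\|\psi_{y,E}\|_2$.
\end{itemize}
A state $(y,E)$ is the upper state of $\deg_E(y)$ rising pairs, and belongs to $\deg_E(y)$ flat pairs.

For a set $\cS$ of states, let $N(\cS)$ be the supremum of $|q(\psi)|$ over the $\psi$ supported on $\cS$ with $\|\psi\|_2\le1$. It is the norm of the compression of $X$ to these vectors. Let $\cS_\ell$ be the set of states with $|E|\le\ell$. If $\mathbf 1_o$ is a coordinate vector, $X^j\mathbf 1_o$ is supported on $\cS_\ell$ for all $j\le\ell$. Hence
\begin{equation}\label{eq:trace}
\EE\|X\|^{2\ell}\le\sum_{o\in[n]}\|X^\ell\mathbf 1_o\|_2^2\le nN(\cS_\ell)^{2\ell}.
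\end{equation}

\subsection{Splitting}
An \emph{$\eta$-sample} of $E$ is a random subset containing each edge of $E$ independently with probability $\eta$.

\begin{lem}\label{lem:split}
Let $\cS\subset\cS_\ell$, $\eta\in(0,1)$ and $J\ge1$. Suppose that a set $\cS^{M,j}\subset\cS$ is given for each set $M$ of at most $\ell$ edges and each $j\in[J]$. Assume that every $(x,E)\in\cS$ belongs to $\cS^{M,j}$ with probability at least $1-\mu$, when $M$ is an $\eta$-sample of $E$ and $j$ is independent and uniform. Then
\[
(1-\eta-2\sqrt\mu)\,N(\cS)\le\max_{M,j}N(\cS^{M,j}).
\]
\end{lem}

\begin{proof}
Let $\psi$ be supported on $\cS$ with $\|\psi\|_2=1$. Let $\pi_E$ be the law of an $\eta$-sample of $E$, and set
\[
\psi^{M,j}_{x,E}=\sqrt{\pi_E(M)/J}\ \psi_{x,E},\qquad\text{so that}\qquad\sum_{M,j}\|\psi^{M,j}\|_2^2=1 .
\]
For $e\notin E$ we have $\sum_M\sqrt{\pi_E(M)\pi_{E\cup e}(M)}=\sqrt{1-\eta}$. So $\sum_{M,j}q(\psi^{M,j})$ is obtained from $q(\psi)$ by keeping the flat terms and multiplying the rising terms by $\sqrt{1-\eta}$. The rising terms add up to $(q(\psi)-q(\psi'))/2$, where $\psi'_{x,E}=(-1)^{|E|}\psi_{x,E}$. Their sum thus has modulus at most $N(\cS)$, and
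\[
\Big|q(\psi)-\sum_{M,j}q(\psi^{M,j})\Big|\le\eta N(\cS).
\]
Let $\varphi^{M,j}$ be the restriction of $\psi^{M,j}$ to $\cS^{M,j}$. The assumption gives $\sum_{M,j}\|\psi^{M,j}-\varphi^{M,j}\|_2^2\le\mu$. By the Cauchy--Schwarz inequality,
\[
\sum_{M,j}|q(\psi^{M,j})-q(\varphi^{M,j})|\le2N(\cS)\sum_{M,j}\|\psi^{M,j}-\varphi^{M,j}\|_2\|\psi^{M,j}\|_2\le2\sqrt\mu\,N(\cS).
\]
Finally $\sum_{M,j}|q(\varphi^{M,j})|\le\max_{M,j}N(\cS^{M,j})$. We add the three bounds and take the supremum over $\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the upper bound}\label{sec:upper}

\subsection{Notation}
By scaling we take $\sigma=1$, so that $a_{xy}\le\delta$ and $\Lambda(k)\ge1$. We fix $\eta\in(0,1/10)$ and an integer $\ell\ge1$, and set
\[
\tau=\frac{\eta^2}{b^2},\qquad J=\lceil\eta^{-2}\rceil,\qquad s=\Big\lceil\Big(1+\frac1\tau\Big)^J\frac{4\ell}{\eta\tau}\Big\rceil+2\ell+1 .
\]
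Throughout this section $k$ is an integer, and we assume
\begin{equation}\label{eq:param}
\delta^2\le\frac{\eta^5}{8b^2},\qquad k\ge75\eta^{-3}s .
\end{equation}
We also write
\[
\lambda_1=\Lambda(k)+2\eta,\qquad \lambda_2=\frac{\lambda_1+\eta\Omega(k)}{1-2\eta}.
\]

\begin{prop}\label{prop:N}
Under \eqref{eq:param}, we have $N(\cS_\ell)\le(\lambda_2+6\eta)/(1-4\eta)$.
\end{prop}

This implies \eqref{eq:upper}. Indeed, take $\ell=\lceil p/(2\eta)\rceil$. By \eqref{eq:trace} and Markov's inequality, $\|X\|$ exceeds $e^\eta N(\cS_\ell)$ with probability at most $ne^{-p}$. If $\eta$ is a small enough multiple of $\veps$, the proposition gives $e^\eta N(\cS_\ell)<(1+\veps)\Lambda(k)+\veps\Omega(k)$. Conditions \eqref{eq:param} follow from $\delta\le\delta_0$ and $k\ge Kp$ for suitable constants, and non-integer $k$ are covered by monotonicity. The rest of the section proves the proposition.

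\subsection{Green functions on the universal cover}\label{sec:green}
Let $\lambda>\Lambda(0)$. Let $g_y$ be the diagonal entry of $(\lambda-A^\varnothing)^{-1}$ at the core vertex $y$. For an oriented edge $(x,y)$, the paths starting with $x,y$ form a subtree of $G^\varnothing$. Let $g_{xy}$ be the diagonal entry, at its root, of the resolvent of this subtree. All these numbers lie in $(0,1/(\lambda-\Lambda(0))]$. The Schur complement formula gives
\begin{equation}\label{eq:rec}
\frac1{g_y}=\lambda-\sum_vQ_{yv}g_{yv},\qquad \frac1{g_{xy}}=\lambda-\sum_{v\ne x}Q_{yv}g_{yv}.
\end{equation}
Since $A^F$ has nonnegative entries, its norm is the top of its spectrum. Eliminating the trees from $\lambda-A^F$, we get
\begin{equation}\label{eq:schur}
\|A^F\|\le\lambda\iff bA_F+\diag\Big(\sum_{y:\,xy\notin F}Q_{xy}g_{xy}\Big)_x\preceq\lambda .
\end{equation}

For the rest of this section, take $\lambda=\Lambda(k)+\eta$. By \eqref{eq:rec},
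\[
0\le g_y-g_{xy}=g_yg_{xy}Q_{xy}g_{yx}\le\delta^2\eta^{-3}\le\eta .
\]
Replacing $g_{xy}$ by $g_y$ in \eqref{eq:rec} and \eqref{eq:schur} therefore gives
\begin{align}
\frac1{g_x}+\sum_yQ_{xy}g_y&\le\lambda_1\quad\text{for all }x,\label{eq:G1}\\
bA_F+\diag\Big(\sum_{y:\,xy\notin F}Q_{xy}g_y\Big)_x&\preceq\lambda_1\quad\text{for all }|F|\le k.\label{eq:G2}
\end{align}

\subsection{The matrix restricted to a small set}
For $U\subset[n]$, let $\Delta_U(x)=\sum_{y\notin U}Q_{xy}g_y$. We also view $\Delta_U$ as a diagonal matrix.

\begin{lem}\label{lem:small}
Let $|U|\le s$, and let $\varphi$ be supported on states $(x,E)\in\cS_\ell$ with $x\in U$. Then
\[
|q(\varphi)|+\EE\langle\varphi,\Delta_U\varphi\rangle\le\lambda_2\|\varphi\|_2^2 .
\]
\end{lem}

\begin{proof}
Assume $\|\varphi\|_2=1$ and put $R=\Omega(k)/b$. Fix a unit vector $u\in\dR^U$, and let $\bar u=(|u_x|)_x$. For an edge $e=xy$ inside $U$, set $c_e=2a_{xy}u_xu_y$. Let $F$ consist of the $k$ such edges with the largest $|c_e|$, or of all of them if there are fewer. Let $c'$ be the sequence of the remaining coefficients, and $f_u=\sum_ec'_e\xi_e$. No edge leaving $U$ is in $F$, so \eqref{eq:G2} gives
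\begin{equation}\label{eq:fu}
|\langle u,(\pm X+\Delta_U)u\rangle|\le\langle\bar u,(bA_F+\Delta_U)\bar u\rangle+|f_u|\le\lambda_1+|f_u| .
\end{equation}

\emph{The remaining coefficients are small.} Since $\sum_{e\in F}|c_e|\le\|A_F\|\le R$, we have $\max|c'_e|\le R/k$. We also have $|c'|\le R/\sqrt k$. Otherwise the weights $m_e=\sqrt k\,|c'_e|/|c'|$ would be admissible in the definition of $\Omega(k)$, and would give $\langle\bar u,(A\odot m)\bar u\rangle=\sqrt k\,|c'|>R$.

\emph{Moments of $f_u$.} Let $\psi$ be supported on $\cS_i$. Multiplication by $f_u$ is the sum of three operators, which add an edge to $E$, remove one, or keep $E$ fixed. The first maps $\psi$ to the vector with components $\sum_{e\in E}c'_e\xi_e\psi_{x,E\setminus e}$. By the Cauchy--Schwarz inequality, its norm is at most $\sqrt{i+1}\,|c'|$. The second is the adjoint of the first, and the third has norm at most $ib\max|c'_e|$. For $i<2s$ we obtain
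\[
\|f_u\psi\|_2\le\Big(2\sqrt{2s}\,\frac R{\sqrt k}+2sb\,\frac Rk\Big)\|\psi\|_2\le\theta\|\psi\|_2,\qquad\theta:=5\Omega(k)\sqrt{s/k},
\]
and $f_u\psi$ is supported on $\cS_{i+1}$. Since $\ell\le s$, iterating gives $\EE[f_u^{2s}|\varphi|^2]\le\theta^{2s}$.

\emph{The net.} Let $\mathcal N$ be an $\eta$-net of the unit sphere of $\dR^U$ with at most $(3/\eta)^s$ points. Jensen's inequality for the probability measure $|\varphi|^2d\PP$ and \eqref{eq:param} give
\[
\EE\Big[|\varphi|^2\max_{u\in\mathcal N}|f_u|\Big]\le|\mathcal N|^{1/(2s)}\theta\le\sqrt{3/\eta}\;\theta\le\eta\Omega(k).
\]
A symmetric matrix $T$ on $\dR^U$ satisfies $(1-2\eta)\|T\|\le\max_{u\in\mathcal N}|\langle u,Tu\rangle|$. We apply this to the restriction $T$ of $\pm X+\Delta_U$ to $U$. With \eqref{eq:fu}, we get $\EE\langle\varphi,T\varphi\rangle\le\EE[\|T\||\varphi|^2]\le\lambda_2$ for both signs.
\end{proof}

\subsection{Locating the echo from a sample}
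For a set $M$ of at most $\ell$ edges, define
\[
Y_1=\{x:(Q\deg_M)(x)\ge\eta\tau/2\},\qquad Y_{j+1}=Y_j\cup\{x:(Q\mathbf 1_{Y_j})(x)>\tau\}.
\]
The column sums of $Q$ are at most one, so $|Y_1|\le4\ell/(\eta\tau)$ and $|Y_{j+1}|\le(1+1/\tau)|Y_j|$. Let $\cS^{M,j}$ be the set of $(x,E)\in\cS_\ell$ such that either $x\in Y_j$, or
\begin{equation}\label{eq:good}
(Q\deg_E)(x)\le\tau\quad\text{and}\quad(Q\mathbf 1_{Y_j})(x)\le\tau .
\end{equation}

\begin{lem}\label{lem:mu}
These sets satisfy the assumption of Lemma \ref{lem:split} with $\cS=\cS_\ell$ and $\mu=2\eta^2$.
\end{lem}

\begin{proof}
Fix $(x,E)$. If $x\notin Y_j$ and the second inequality of \eqref{eq:good} fails, then $x\in Y_{j+1}\setminus Y_j$. Given $M$, this occurs for at most one $j$, hence with probability at most $1/J\le\eta^2$.

Suppose that the first inequality fails. The variable $Z=(Q\deg_M)(x)$ is a sum of independent terms in $[0,2\delta^2]$, one for each edge of $E$, and $\EE Z>\eta\tau$. Its variance is at most $2\delta^2\EE Z$. By Chebyshev's inequality, $x\notin Y_1$ has probability at most $8\delta^2/(\eta\tau)\le\eta^2$.
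\end{proof}

\subsection{Proof of Proposition \ref{prop:N}}
By Lemmas \ref{lem:split} and \ref{lem:mu}, it suffices to show that $N(\cS^{M,j})\le\lambda_2+6\eta$. Fix $M$ and $j$, and write $Y=Y_j$. Let $\varphi$ be supported on $\cS^{M,j}$, and put $w(x,E)=\|\varphi_{x,E}\|_2$. To each state we attach the set
\[
U(x,E)=Y\cup V(E)\cup\{x\},
\]
which has at most $s$ elements if $|E|\le\ell$.

A state $(x,E)$ is a \emph{tip} if $x\notin Y$ and $\deg_E(x)=1$. A rising pair $(x,E),(y,E\cup xy)$ is \emph{fresh} if $y\notin U(x,E)$. This happens exactly when its upper state is a tip. In every other pair, rising or flat, the two states have the same set $U$.

We sort the pairs into four classes. We bound the contribution of each class to $|q(\varphi)|$ by a linear combination of the $w(x,E)^2$, and call the coefficient of $w(x,E)^2$ the \emph{charge} of that state.

\emph{Class 1: pairs without a tip.} Let $\varphi^U$ be the restriction of $\varphi$ to the states that are not tips and have $U(x,E)=U$. This class contributes exactly $\sum_Uq(\varphi^U)$. By Lemma \ref{lem:small}, each state that is not a tip is charged $\lambda_2-\Delta_{U(x,E)}(x)$.

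\emph{Class 2: fresh pairs.} With $E'=E\cup xy$, we use
\[
2a_{xy}w(x,E)w(y,E')\le Q_{xy}g_y\,w(x,E)^2+\frac1{g_y}\,w(y,E')^2 .
\]
Summing over $y\notin U(x,E)$, every state is charged $\Delta_{U(x,E)}(x)$ as a lower state. A tip $(y,E')$ is the upper state of a single pair, so it receives the further charge $1/g_y$.

\emph{Class 3: rising pairs that are not fresh and whose lower state $(x,E)$ is a tip.} Here $y\in Y\cup V(E)$, and we use
\[
2a_{xy}w(x,E)w(y,E')\le\frac{Q_{xy}(1+\deg_E(y))}{\eta}\,w(x,E)^2+\frac{\eta}{\deg_{E'}(y)}\,w(y,E')^2 .
\]
A tip with $w(x,E)\neq0$ satisfies \eqref{eq:good}, so its charge is at most
\[
\eta^{-1}\big((Q\mathbf 1_Y)(x)+2(Q\deg_E)(x)\big)\le3\tau/\eta\le3\eta .
\]
Each upper state is charged at most $\eta$ in total.

\emph{Class 4: flat pairs containing a tip $(x,E)$.} The other state is $(y,E)$, where $y$ is the only neighbor of $x$ in $E$. We use
\[
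2ba_{xy}w(x,E)w(y,E)\le\frac{b^2Q_{xy}\deg_E(y)}{\eta}\,w(x,E)^2+\frac{\eta}{\deg_E(y)}\,w(y,E)^2 .
\]
By \eqref{eq:good}, the first coefficient is at most $b^2\tau/\eta=\eta$. The second terms charge each state at most $\eta$ in total.

Classes 3 and 4 charge any state at most $6\eta$. Classes 1 and 2 charge exactly $\lambda_2$ to a state that is not a tip. They charge $1/g_x+\Delta_{U(x,E)}(x)$ to a tip, which is at most $\lambda_1\le\lambda_2$ by \eqref{eq:G1}. Hence $|q(\varphi)|\le(\lambda_2+6\eta)\|\varphi\|_2^2$. \qed

\section{Proof of Theorem \ref{thm:main}: the lower bound}\label{sec:lower}

Again $\sigma=1$. Let $\eta=\veps/4$ and $h=\lceil1/\eta\rceil$. Changing $\xi$ into $-\xi$ if necessary, we may assume that $\beta=\PP(\xi\ge(1-\eta)b)$ is positive.

\subsection{Near eigenvectors of bounded depth}

\begin{lem}\label{lem:depth}
For every profile and every $k$, there are a set $F$ with $|F|\le k$ and a unit vector $f\ge0$ on $G^F$, supported on paths of length less than $h$, such that $\langle f,A^Ff\rangle\ge(1-\eta)\Lambda(k)$.
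\end{lem}

\begin{proof}
Let $F_0$ attain $\Lambda(k)$. For $0\le r<h$, erase from $G^{F_0}$ the edges between paths of lengths $i$ and $i+1$, for all $i\equiv r$ modulo $h$. Each edge is erased for at most one $r$. So the average of the $h$ resulting operators dominates $(1-\eta)A^{F_0}$ entrywise, and one of them has norm at least $(1-\eta)\Lambda(k)$. This operator is the direct sum of the part of $G^{F_0}$ at depth at most $r$ and of trees of height less than $h$. Each of these trees embeds in the part of $G^\varnothing$ at depth less than $h$. The claim follows with $F=F_0$ or $F=\varnothing$.
\end{proof}

We will use that $G^F$ covers $G$. If a path $\gamma\in G^F$ ends at $x$ and $xy$ is an edge, then $\gamma$ has exactly one neighbor $\gamma y$ ending at $y$. The map $\gamma\mapsto\gamma y$ is injective on the paths ending at $x$.

\subsection{Planting a subgraph}
Take $F$ and $f$ from Lemma \ref{lem:depth}. With probability at least $\beta^k$, we have $\xi_e\ge(1-\eta)b$ for all $e\in F$. We fix such values, and write $\EE'$ for the expectation over the other variables.

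For $\gamma\in G^F$, let $\chi(\gamma)=(x,E)$, where $x$ is the endpoint of $\gamma$ and $E$ is the set of edges outside $F$ that $\gamma$ crosses an odd number of times. Define
\[
w(x,E)=\Big(\sum_{\chi(\gamma)=(x,E)}f(\gamma)^2\Big)^{1/2},\qquad \psi(x)=\sum_Ew(x,E)\prod_{e\in E}\xi_e .
\]
Then $\EE'|\psi|^2=1$. Write $E_{xy}=E$ if $xy\in F$, and $E_{xy}=E\triangle\{xy\}$ otherwise. If $\chi(\gamma)=(x,E)$, then $\chi(\gamma y)=(y,E_{xy})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cover}
w(x,E)w(y,E_{xy})\ge\sum_{\chi(\gamma)=(x,E)}f(\gamma)f(\gamma y).
\end{equation}

Expand $\EE'\langle\psi,X\psi\rangle$ over ordered pairs $(x,y)$. The product $w(x,E)w(y,E_{xy})$ has coefficient $a_{xy}$ if $xy\notin F$, and at least $(1-\eta)ba_{xy}$ if $xy\in F$. In both cases this is at least $1-\eta$ times the weight between $\gamma$ and $\gamma y$. The only other terms are $a_{xy}\EE[\xi^3]w(x,E)w(y,E)$ with $xy\in E$. Their moduli add up to at most $bh\delta$, since $|E|\le h$ and $|\EE\xi^3|\le b$. Thus
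\begin{equation}\label{eq:test}
\EE'\big[\|X\||\psi|^2\big]\ge\EE'\langle\psi,X\psi\rangle\ge(1-\eta)^2\Lambda(k)-bh\delta .
\end{equation}

To remove the weight $|\psi|^2$, we use two standard facts about independent centered variables of variance one that are bounded by $b$.
\begin{itemize}
\item A multilinear polynomial $P$ of degree at most $h$ satisfies $\|P\|_4\le(4b)^h\|P\|_2$, by hypercontractivity \cite[Chapter 10]{OD}.
\item A convex $L$-Lipschitz function has variance at most $4b^2L^2$, by the convex Poincar\'e inequality \cite[Theorem 3.17]{BLM}.
\end{itemize}
The first fact gives $(\EE'|\psi|^4)^{1/2}\le\sum_x\|\psi(x)\|_4^2\le(4b)^{2h}$. The second applies to $\|X\|$ with $L=\sqrt2\,\delta$, and bounds its conditional standard deviation by $3b\delta$. From \eqref{eq:test},
\[
\EE'\|X\|\ge(1-\eta)^2\Lambda(k)-bh\delta-3b\delta(4b)^{2h}.
\]
If $\delta_0$ is small enough, Chebyshev's inequality shows that, with conditional probability at least $1/2$,
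\[
\|X\|\ge(1-\eta)^2\Lambda(k)-2\eta\ge(1-\veps)\Lambda(k).
\]
This proves \eqref{eq:lower} when $\Lambda(k)\ge\Omega(k)$.

\subsection{Biasing the entries}
Suppose now that $\Omega(k)>\Lambda(k)\ge1$. Let $m$ attain $\Omega(k)$, and let $u\ge0$ be a unit Perron vector of $A\odot m$. Define a product measure $\tilde\PP$ as follows. With probability $m_e$, the variable $\xi_e$ is conditioned on $\xi_e\ge(1-\eta)b$. Otherwise it keeps its law. Then
\[
\EE\big[(d\tilde\PP/d\PP)^2\big]=\prod_e\big(1+m_e^2(\beta^{-1}-1)\big)\le e^{k/\beta}.
\]
Under $\tilde\PP$, the variable $\langle u,Xu\rangle$ has mean at least $(1-\eta)\Omega(k)$ and variance at most $2b^2\delta^2$. For small $\delta_0$, the event $\|X\|\ge(1-\veps)\Omega(k)$ therefore has $\tilde\PP$-probability at least $1/2$. By the Cauchy--Schwarz inequality, its $\PP$-probability is at least $e^{-k/\beta}/4$. This completes the proof of Theorem \ref{thm:main}. \qed

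\section{Proof of Theorem \ref{thm:graph}}\label{sec:proofgraphs}

\subsection{Large degrees}
Up to the constant, the next comparison is due to Lata\l a and \'Swi\k{a}tkowski \cite{LS}. We include a proof.

\begin{lem}\label{lem:omega}
If $A$ is a multiple of an adjacency matrix and $k\ge1$ is an integer, then $\Omega(k)\le11\Lambda(k)$.
\end{lem}

\begin{proof}
Take the weights equal to one and let $R=\max_{|F|\le k}\|A_F\|$, so that $bR\le\Lambda(k)$. Let $e(S,T)$ count the adjacent ordered pairs in $S\times T$. We claim that
\begin{equation}\label{eq:dens}
e(S,T)\le R\sqrt{|S||T|}+2R^2|S||T|/k .
\end{equation}
If $e(S,T)\le k$, the first term suffices, by definition of $R$. Otherwise, pick a side with at least two vertices, and remove from it a vertex with the fewest neighbors on the other side. This does not decrease the density $e(S,T)/(|S||T|)$, and divides $e(S,T)$ by at most two. Repeating, we reach sets $S',T'$ with $k/2\le e(S',T')\le k$. By the first case, their density is at most $R^2/e(S',T')\le2R^2/k$. This proves \eqref{eq:dens}.

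Let $u\ge0$ be a unit vector and $c_{xy}=2u_xu_y$. The $k$ largest of these edge coefficients sum to at most $R$. The others form a sequence $c'$ bounded by $R/k$. Let $V_i=\{x:2^{-i-1}<u_x\le2^{-i}\}$ and $\nu_i=4^{-i}|V_i|$, so that $\sum_i\nu_i\le4$. An edge between $V_i$ and $V_j$ can contribute to $c'$ only if $2^{-i-j}\le2L_0$, where $L_0=R/k$. Summing over these pairs and using \eqref{eq:dens},
\[
|c'|^2\le2\sum4^{-i-j}e(V_i,V_j)\le2R\sum2^{-i-j}\sqrt{\nu_i\nu_j}+\frac{64R^2}{k}\le\frac{96R^2}{k}.
\]
In the last step we used that $\sum\sqrt{\nu_i\nu_j}\le4$ when $i+j$ is fixed. For admissible weights $m$, we conclude that $\sum_em_ec_e\le R+\sqrt k\,|c'|\le11R$.
\end{proof}

A graph of maximum degree $d$ has $\delta=d^{-1/2}$. So Lemma \ref{lem:omega} and Theorem \ref{thm:main}, applied with $\veps/12$, prove Theorem \ref{thm:graph} when $d$ exceeds some $d_0\ge2$ that depends only on $\veps$ and on the law of $\xi$.

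\subsection{Bounded degrees}
Assume now that $d\le d_0$, and let $\eta$ be a small multiple of $\veps$.

\emph{Upper bound.} We can write $\xi=\EE[b\zeta\mid\xi]$, where $\zeta$ is a uniform sign. By Jensen's inequality, $\EE\|X\|^{2\ell}\le b^{2\ell}\EE\|X'\|^{2\ell}$, where $X'$ is a random signing of $G$. We apply Section \ref{sec:split} to $X'$.

Fix $o\in[n]$. Let $\cS$ be the set of $(x,E)\in\cS_\ell$ such that the vertices of odd degree in $E$ are those of $\{o\}\triangle\{x\}$. Since $\zeta^2=1$, the vectors $(X')^j\mathbf 1_o$ with $j\le\ell$ are supported on $\cS$. Hence $\|(X')^\ell\mathbf 1_o\|_2\le N(\cS)^\ell$.

Choose $r$ with $(1-\eta)^r\le\eta^2$. Let $Y_M$ be the set of vertices within distance $r$ of $V(M)\cup\{o\}$, and let $\cS^{M,1}$ consist of the states of $\cS$ with $x\in Y_M$. If $(x,E)\in\cS$, then $E$ contains a path from $x$ to $o$. We have $x\in Y_M$ if this path has length at most $r$, or if one of its first $r$ edges is in $M$. So Lemma \ref{lem:split} applies with $J=1$ and $\mu=\eta^2$.

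The set $F$ of edges inside $Y_M$ has at most $k_0=(2\ell+1)d_0^{r+2}$ elements, and $N(\cS^{M,1})\le\|A_F\|\le\Lambda(k_0)/b$. Summing over $o$, we get
\[
\EE\|X\|^{2\ell}\le n\Big(\frac{\Lambda(k_0)}{1-3\eta}\Big)^{2\ell}.
\]
Markov's inequality with $\ell=\lceil p/(2\eta)\rceil$ gives the first bound of the theorem.

\emph{Lower bound.} Define $h$ and $\beta$ from $\eta$ as in Section \ref{sec:lower}, and take $F,f$ from Lemma \ref{lem:depth}. We may assume that $f$ lives on one component of $G^F$, whose core has at most $k+1$ vertices. Let $v(x)\ge0$ be the norm of the restriction of $f$ to the paths ending at $x$. Then $|v|=1$, and the argument for \eqref{eq:cover} gives $b\langle v,Av\rangle\ge\langle f,A^Ff\rangle$.

The support of $v$ spans at most $k_1=(k+1)d_0^{h+1}$ edges. With probability at least $\beta^{k_1}$, all of them have $\xi_e\ge(1-\eta)b$. On this event $\|X\|\ge\langle v,Xv\rangle\ge(1-\eta)^2\Lambda(k)$. \qed

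\section{Proofs of the corollaries}\label{sec:proofcor}

\subsection{Proof of Corollary \ref{cor:edge}}
Taking $k=C\ln n$ in \eqref{eq:lower} shows that $\lambda_\star\ge\max\{\Lambda_\infty,\Omega_\infty\}$. Taking $p=C\ln n$ in \eqref{eq:upper} shows that $\lambda_\star\le(1+\veps)\Lambda_\infty+\veps\Omega_\infty$ for every $\veps$. \qed

\subsection{Proof of Corollary \ref{cor:stoch}}
We have $\det(z-\tilde B_F)=\det(z^2-zbA_F+D_F)$. Since $0\preceq D_F\preceq I$, the matrix $z+D_F/z$ is strictly increasing in $z\ge1$. Hence
\begin{equation}\label{eq:theta}
\vartheta(k)=\min\{z\ge1:\ bA_F\preceq z+D_F/z\text{ for all }|F|\le k\}.
\end{equation}
Let $\kappa=\max_x(1-\sum_yQ_{xy})+\max_{x,y}Q_{xy}$, which tends to $0$. We show that, for $\kappa<1$,
\begin{equation}\label{eq:sandwich}
\Lambda(k)\le\vartheta(k)+1/\vartheta(k)\le\Lambda(k)+2\kappa .
\end{equation}

Write $A^\varnothing=T+T^*$, where $T$ sends each path to its children. The operator $T^*T$ is diagonal and at most $I$, so $\Lambda(0)\le2$. Let $z>\vartheta(k)$ and $\lambda=z+1/z$. Truncating the trees and arguing by induction on their depth in \eqref{eq:rec}, we find $g_{xy}\le1/z$. The matrix in \eqref{eq:schur} is then at most $bA_F+(I-D_F)/z\preceq\lambda$. This gives the left inequality.

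Conversely, let $\lambda>\Lambda(k)$ and let $\gamma$ be the smallest of the $g_{xy}$. By \eqref{eq:rec}, $1/\gamma+(1-\kappa)\gamma\le\lambda$. In particular $\lambda+2\kappa\ge2$, so there is $z\ge1$ with $z+1/z=\lambda+2\kappa$. Either $\gamma\ge1$, or $\gamma<1$ and $\gamma+1/\gamma\le\lambda+\kappa$. In both cases $\gamma\ge1/z$. For $|F|\le k$, \eqref{eq:schur} now gives
\[
bA_F\preceq\lambda-\frac{(1-\kappa)I-D_F}{z}\preceq z+\frac{D_F}z .
\]
So $\vartheta(k)\le z$, which gives the right inequality.

Together with Corollary \ref{cor:edge}, \eqref{eq:sandwich} yields the formula for $\lambda_\star$ and the equivalence of (a) and (c). The Borel--Cantelli lemma shows that (a) implies (b). If (a) fails, there are $t>2$ and $C$ with $\PP(\|X\|>t)\ge n^{-C}$ along a subsequence. Along it, a direct sum of $\lceil n^{C+1}\rceil$ copies has norm greater than $t$ with probability tending to one, so (b) fails. \qed

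\subsection{Proof of Corollary \ref{cor:nb}}
Here $\Lambda(0)=2\sqrt{d-1}$. For $\lambda=z+(d-1)/z$ with $z>\sqrt{d-1}$, the branches of the regular tree have $g_{xy}=1/z$. By \eqref{eq:schur}, $\|A^F\|\le\lambda$ if and only if
\[
H(z):=z-A_F+\frac{\diag(\deg_F)-I}{z}\succeq0 .
\]
The matrix $H(z)$ is strictly increasing for $z>\sqrt{d-1}$, and positive definite for large $z$. The Ihara--Bass formula \cite{Bass} states that $\det(z-B_F)=(z^2-1)^{|F|-n}\det(zH(z))$. So, in this range, $H(z)$ is singular exactly at the eigenvalues of $B_F$. By the Perron--Frobenius theorem, $H(z)\succeq0$ if and only if $z\ge\rho(B_F)$. This proves \eqref{eq:cogrowth}. The equivalence follows from Theorem \ref{thm:graph} with $p$ and $k$ of order $\ln n$. \qed

\subsection{Proof of Corollary \ref{cor:tangle}}
In a graph with at most one cycle, two vertices are joined by at most two non-backtracking paths of a given length. So the row sums of $B_F^r$ are at most $2|V(F)|\le4|F|$. For $|F|\le K\ln n$, we get
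\[
\rho(B_F)\le(4K\ln n)^{1/r}\le(4K)^{1/r}\sqrt{d-1}.
\]
Since $r\to\infty$, condition (b) of Corollary \ref{cor:nb} holds. \qed

\section{Some possible improvements}\label{sec:improve}

\subsection{On the constant $K$}
Our bounds give the location of the edge with the right constant, but give the logarithm of its probability only up to the factor $K$. So they need not identify the median of $\|X\|$ when $\lambda_\star$ exceeds the norm of the universal cover. That would require the exact cost of each planted structure and the number of its copies in the profile. In the upper bound of Theorem \ref{thm:main}, the proof gives $\ln K=O(\veps^{-2}\ln(2b/\veps))$, which we have not tried to optimize.

\subsection{On the assumptions}
Theorems \ref{thm:main} and \ref{thm:graph} do not cover profiles that mix entries of order $\sigma$ with many small ones. They also assume that $\xi$ is bounded, whereas the question of \cite{ASTY} allows sub-Gaussian laws. For unbounded symmetric laws, one can condition on the moduli and apply Theorem \ref{thm:main} with $b=1$ to the random profile $(|X_{xy}|)$, whenever its amplitude is small. We have not derived a deterministic criterion in that case.

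\end{document}
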